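# The spectral clique density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\ge4$ we determine the minimum $K_s$-density of a graph with given order and spectral radius, over the whole range of the spectral radius. The inequality has no error term. We characterize equality and prove stability. For triangles the analogous statement is false, and we find the true minimum on an interval of densities above the Mantel threshold.

## 1. Introduction

Let $\kappa_s(G)$ be the number of $s$-cliques of a graph $G$, and let $\lambda(G)$ be its adjacency spectral radius. The clique density theorem determines the minimum $K_s$-density at a given edge density. It was conjectured by Lovász and Simonovits [12] and proved by Razborov [16], Nikiforov [14] and Reiher [17]. We consider the spectral problem: *how few copies of $K_s$ can an $n$-vertex graph with spectral radius $\gamma n$ have?*

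**Previous results.** Bollobás and Nikiforov [3] proved in 2007 that
$$\kappa_{r+1}(G)\ge\Big(\frac{\lambda(G)}n-1+\frac1r\Big)\frac{r(r-1)}{r+1}\Big(\frac nr\Big)^{r+1}.\tag{1}$$
Sharp results just above the Turán threshold were obtained by Ning and Zhai [15] and Li, Feng and Peng [9] for triangles, and by Fang, Li, Lin and Ma [6] for color-critical graphs. Chen and Li [4] obtained a spectral counterpart of the clique density theorem when $\lambda(G)$ exceeds the threshold by $O(n^{-1/2})$. For $r\ge3$, Wu and Lu [18] found exact extremal graphs for clique budgets up to about $(n/r)^r$, and the asymptotic answer for all budgets $O(n^r)$.

All these sharp results concern $\lambda(G)\le(1-1/r)n+O(1)$, where the minimum $K_{r+1}$-density tends to zero. Edge-spectral results such as [5] prescribe the number of edges rather than the order. To our knowledge, the minimum was not known on any interval of $\gamma$ above the threshold.

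**New results.** For $0\le\gamma<1$ put $k=\lfloor1/(1-\gamma)\rfloor$, and let $a>b\ge0$ be the unique numbers with
$$ka+b=1,\qquad \gamma^2=(k-1)a\gamma+kab.\tag{2}$$
Define
$$h_s(\gamma)=\binom ks a^s+\binom k{s-1}a^{s-1}b.$$
The complete multipartite graph with $k$ parts of size $an$ and one of size $bn$ has spectral radius $\gamma n$ and $h_s(\gamma)n^s$ copies of $K_s$.

**Theorem 1.** *Let $s\ge4$. Every $n$-vertex graph $G$ with $\lambda(G)=\gamma n$ satisfies*
$$\kappa_s(G)\ge h_s(\gamma)\,n^s.$$
*If $\gamma>1-\frac1{s-1}$, equality holds if and only if $G$ is complete multipartite with $k$ parts of size $an$ and one (possibly empty) part of size $bn$.*

Rounding the part sizes shows that, for every $\gamma\in[0,1)$ and $s\geq 4$,
$$\min\{\kappa_s(G):|V(G)|=n,\ \lambda(G)\ge\gamma n\}=(h_s(\gamma)+o(1))n^s.$$

**Theorem 2.** *Let $s\ge4$ and $1-\frac1{s-1}<\gamma<1$. Suppose that $n$-vertex graphs $G_n$ satisfy $\lambda(G_n)\ge(\gamma-o(1))n$ and $\kappa_s(G_n)\le(h_s(\gamma)+o(1))n^s$. Then changing $o(n^2)$ edges turns $G_n$ into a complete multipartite graph with $k$ parts of size $(a+o(1))n$ and one of size $(b+o(1))n$.*

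The edge problem, in contrast, has infinitely many asymptotically distinct extremal structures [8].

Triangles behave differently. Let $J_\gamma$ be the graphon with two independent parts of measure $\alpha$ and a clique of measure $1-2\alpha$, all completely joined to each other, where $\alpha>0$ solves
$$2\alpha^2=(1-\gamma)(\gamma+\alpha).$$
For $1/2\le\gamma<1$ it has spectral radius $\gamma$ and triangle density $1-6\alpha^2+4\alpha^3$. At $\gamma=3/4$ this density is $47/128$, whereas $6h_3(3/4)=48/128$. So Theorem 1 fails for $s=3$.

**Theorem 3.** *There is $\delta>0$ such that every $n$-vertex graph with $\lambda(G)=\gamma n$ and $\frac12<\gamma<\frac12+\delta$ satisfies*
$$\kappa_3(G)\ge(1-6\alpha^2+4\alpha^3)\,n^3/6.$$
*For each such $\gamma$ this bound is asymptotically sharp and strictly smaller than $h_3(\gamma)n^3$.*

We do not determine the triangle minimum for larger $\gamma$.

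**Method.** The candidate extremal graphs are suggested by the analysis of Wu and Lu [18, Theorems 2.4 and 2.6]. Near the Turán graph, a clique budget is best spent on vertices joined to all parts, and the resulting graphs are compared through the multipartite response equation. With its denominators cleared, that equation is linear in the clique counts. An independent set of such vertices also changes every clique count linearly, however large the set is. The candidate extremal graphs therefore lie on straight segments in the space of clique counts. Working along one segment merges the constraints on the order and on the number of cliques into a single constraint, and we show that symmetrization can preserve a single constraint. One step in the proof of Theorem 3 resembles the limit-neighborhood argument of [18].

## 2. Preliminaries

Following [14, 17], a *weighted graph* has finitely many vertices, vertex weights $x_v\ge0$, and edge weights $w_{uv}\in[0,1]$ for $u\ne v$. Put $\kappa_0=1$ and
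$$\kappa_j=\sum_{|S|=j}\ \prod_{v\in S}x_v\prod_{\{u,v\}\subseteq S}w_{uv}.$$
Then $\kappa_j\le\kappa_1^j/j!$. A *clique functional* is a linear combination of the $\kappa_j$. The main one is
$$\Psi=\sum_{j\ge2}(j-1)\kappa_j.$$

Call a weighted graph *multipartite* if $w_{uv}=1$ for all distinct vertices of positive weight. These positive weights $p_i$ are its *parts*. Its spectral radius $\lambda\ge0$ is given by the response equation
$$\sum_i\frac{p_i}{\lambda+p_i}=1.$$
For integer parts this is the usual spectral radius of the complete multipartite graph. With $P(z)=\sum_j\kappa_jz^j=\prod_i(1+p_iz)$ we have
$$\sum_{j\ge2}(j-1)\kappa_jz^j-1=zP'(z)-P(z)=P(z)\Big(\sum_i\frac{p_iz}{1+p_iz}-1\Big).\tag{3}$$
In particular, a multipartite graph with $\lambda<1$ has $\Psi<1$.

For $0<a\le m$, let $H(m,a)$ be the multipartite graph with $k=\lfloor m/a\rfloor$ parts $a$ and one part $b=m-ka$, omitted if $b=0$. Write $T_j(m)=H(m,m/j)$. The response equation for $H(m,a)$ reads $\lambda^2=(k-1)a\lambda+kab$, so
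$$\lambda\ge(k-1)a,\quad\text{strictly if } b>0.\tag{4}$$
For fixed $m$ and $k$,
$$\partial_aP(z)=-k(a-b)z^2(1+az)^{k-1}.$$
Hence, for $j\ge2$, the continuous function $a\mapsto\kappa_j(H(m,a))$ decreases strictly from $m^j/j!$ to $0$ on $(0,m/(j-1)]$ and vanishes afterwards. By (3), $\lambda(H(m,a))$ decreases strictly and continuously from $m$ to $0$. This justifies the uniqueness in (2). It also shows that $h_s$ is continuous, nondecreasing, and strictly increasing where it is positive.

The next inequality, without its last term, is due to Nikiforov [13].

**Lemma 4.** *Let $G$ be an ordinary graph with $\lambda=\lambda(G)>0$ and nonnegative Perron vector $f$, where $\sum_vf_v=1$. Let $c_v$ count the induced copies of $K_2\cup K_1$ whose isolated vertex is $v$. Then*
$$\sum_{j\ge2}(j-1)\kappa_j(G)\lambda^{-j}\ge1+\lambda^{-2}\sum_vf_vc_v.$$

*Proof.* For a $j$-clique $K$,
$$\lambda\sum_{v\in K}f_v=\sum_uf_u|N(u)\cap K|\le j-1+\sum_{u:\,K\subseteq N(u)}f_u.$$
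When $j=2$, the slack is the total $f$-weight of the vertices with no neighbor in $K$. Put $Y_j=\sum_K\sum_{v\in K}f_v$, summed over $j$-cliques. Then $\lambda Y_j\le(j-1)\kappa_j+Y_{j+1}$, with slack $\sum_vf_vc_v$ when $j=2$. Divide by $\lambda^j$, sum over $j\ge1$, and use $Y_1=1$. ∎

## 3. Symmetrization with one constraint

In the next two lemmas the vertex set is fixed. The *support* is the set of vertices of positive weight.

**Lemma 5** (Bollobás [2]). *On weighted graphs with $\kappa_1=m>0$, every clique functional attains its maximum at some $T_j(m)$.*

*Proof.* The functional is affine in each edge weight, so some maximizer has all edge weights in $\{0,1\}$. Choose one with smallest support, and let $u,v$ lie in the support. With $x_u+x_v$ fixed, the functional is a quadratic in $x_u$. It is strictly concave, since otherwise the support could be reduced. Thus $w_{uv}=1$ for all such pairs. The quadratic is then symmetric in $x_u,x_v$, which forces $x_u=x_v$. ∎

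The following is a constrained form of Zykov symmetrization.

**Lemma 6.** *Let $X,Y$ be clique functionals, and suppose that the set of weighted graphs with $Y=0$ and $m_0\le\kappa_1\le m_1$ is nonempty. Then some maximizer of $X$ on this set is multipartite or has $\kappa_1\in\{m_0,m_1\}$.*

*Proof.* The set is compact. Suppose that no maximizer has $\kappa_1\in\{m_0,m_1\}$, and choose a maximizer with smallest support. By Lagrange multipliers, there is $(\mu,\nu)\ne(0,0)$ such that $L=\mu X+\nu Y$ has zero derivative in every positive vertex weight and in every edge weight lying in $(0,1)$.

Suppose that $u\ne v$ lie in the support and $w_{uv}<1$. A monomial of $L$ contains $x_ux_v$ exactly when it contains $w_{uv}$. Therefore
$$x_ux_v\frac{\partial^2L}{\partial x_u\partial x_v}=w_{uv}\frac{\partial L}{\partial w_{uv}}=0.$$
Since $L$ is affine in each of $x_u$ and $x_v$, it is constant on the whole plane obtained by replacing $(x_u,x_v)$ with $(x_u+\xi,x_v+\eta)$.

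We claim that this plane contains an unbounded path from the origin on which $Y=0$ and $X$ is constant.

- If $\mu=0$, then $Y$ vanishes on the plane. On the $\xi$-axis, $X$ is affine and has a local maximum at the origin, so it is constant there.
- If $\mu\ne0$, then $X$ is constant on the zero set of $Y=A\xi+B\eta+C\xi\eta$. If $B=0$, use the $\eta$-axis. Otherwise use $\eta=-A\xi/(B+C\xi)$, with $\xi$ on a half-line from $0$ on which the denominator does not vanish.

Follow the path until it first meets the boundary of the bounded region $x_u,x_v\ge0$, $m_0\le\kappa_1\le m_1$. We obtain a maximizer with smaller support or with $\kappa_1\in\{m_0,m_1\}$. Both are impossible, so the chosen maximizer is multipartite. ∎

**Proposition 7.** *Let $X=\sum_{j\ge2}c_j\kappa_j$ with all $c_j\ge0$. Let $s\ge3$, $k\ge s-1$ and $a>0$, and write $H_b=H(ka+b,a)$ for $0\le b\le a$. Assume the following.*

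**(T)** *For each $\ell\in\{k,k+1\}$ with $\ell\ge s$, there is a real $c$ such that $(X-c\kappa_s)(T_j(\ell a))$, over integers $j\ge s-1$, is largest at $j=\ell$.*

**(P)** *Suppose a multipartite graph has the same $\kappa_1$ and $\kappa_s$ as some $H_b$ with $0<b<a$, and has three parts $p_1>p_2\ge p_3$, where $p_1$ is a largest part. Let $Q$ consist of the other parts, and put $A_i=\sum_{j\ge i}c_j\kappa_{j-i}(Q)$. Then*
$$A_2\,\kappa_{s-3}(Q)>A_3\,\kappa_{s-2}(Q).$$

*Then, for $0\le b\le a$, every weighted graph $G$ with the same $\kappa_1$ and $\kappa_s$ as $H_b$ satisfies $X(G)\le X(H_b)$.*

*Proof.* First let $b\in\{0,a\}$, so that $H_b=T_\ell(\ell a)$ with $\ell\in\{k,k+1\}$. For $j\le s-1$ we have $\kappa_s(T_j)=0$ and $X(T_j)\le X(T_{s-1})$. So the maximum in (T) extends to all $j\ge1$. If $\ell=s-1$, the same property holds for all $j\le|V(G)|$ when $c$ is large. Lemma 5, applied to $X-c\kappa_s$, proves these two endpoint cases.

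Every clique count of $H_b$ is affine in $b$. Hence there are affine functions $L_1,L_2$ such that
$$\widetilde X=X-L_1(\kappa_1)\qquad\text{and}\qquad Y=\kappa_s-L_2(\kappa_1)$$
vanish on all $H_b$. We must show that $\widetilde X\le0$ whenever $Y=0$ and $ka\le\kappa_1\le(k+1)a$.

Suppose that the maximum of $\widetilde X$ on some vertex set is positive. By Lemma 6 and the endpoint cases, it is attained by a multipartite graph $G^*$ with the same $\kappa_1,\kappa_s$ as some $H_b$, $0<b<a$. Since $\kappa_s(G^*)>0$, there are at least $s$ parts. If $G^*$ had the form $H(ka+b,a')$, strict monotonicity would give $a'=a$ and $\widetilde X(G^*)=0$. So $G^*$ has three parts as in (P).

Put $B_i=\kappa_{s-i}(Q)$, so that $B_3>0$ and $B_2\ge0$. For small $\varepsilon>0$, the cubic
$$(z-p_1)(z-p_2)(z-p_3)+\varepsilon(B_3z+B_2)$$
is negative at $0$, positive at $p_2$, and negative at $(p_1+p_2)/2$. It therefore has three positive roots. Replace $p_1,p_2,p_3$ by these roots. Their three elementary symmetric functions change by $0$, $\varepsilon B_3$ and $-\varepsilon B_2$. Thus $\kappa_1$ and $\kappa_s$ are unchanged, while $X$ increases by $\varepsilon(A_2B_3-A_3B_2)>0$. This contradicts maximality. ∎

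As a first application we derive the clique-to-clique density theorem of Ma, Wang and Zhu [11] (see also [7]). It is not new, but we need it below.

**Corollary 8.** *Let $2\le r<s$, and let $H=H(m,a)$ satisfy $\kappa_s(H)>0$. If $\kappa_1(G)=m$ and $\kappa_s(G)\le\kappa_s(H)$, then $\kappa_r(G)\le\kappa_r(H)$. If the first inequality is strict, so is the second.*

*Proof.* Choose $a'\in[a,m/(s-1)]$ with $\kappa_s(H(m,a'))=\kappa_s(G)$. By monotonicity it suffices to show $\kappa_r(G)\le\kappa_r(H(m,a'))$. We verify (P) and (T) for $X=\kappa_r$.

Condition (P) reads $\kappa_{r-2}(Q)\kappa_{s-3}(Q)>\kappa_{r-3}(Q)\kappa_{s-2}(Q)$, where $\kappa_{-1}=0$. Since $Q$ has at least $s-3$ parts, this follows from the strict log-concavity of elementary symmetric functions.

For (T), note that $\kappa_i(T_j(m))=m^it_i(1/j)/i!$, where $t_i(x)=\prod_{l=1}^{i-1}(1-lx)$. Put $R=\prod_{l=r}^{s-1}(1-lx)$. On $[0,1/(s-1)]$,
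$$\frac{t_s'}{t_r'}=R+\frac{|R'|}{\sum_{l=1}^{r-1}l/(1-lx)}$$
is positive and nonincreasing, while $t_r$ is decreasing. So $t_s$ is an increasing convex function of $t_r$. Its tangent at $x=1/\ell$ gives (T). ∎

## 4. Maximizing $\Psi$ for a given number of 4-cliques

**Lemma 9.** *Let $0<y\le1/4$ and $0<m\le1/(1-2y)$. Put*
$$F(x)=(1+mx)^{1/x-1}(m-1-mx),\qquad t(x)=(1-x)(1-2x)(1-3x).$$
*For $c=F'(y)/t'(y)$, the function $F-ct$ attains its maximum on $(0,1/3]$ at $y$.*

*Proof.* Put $\varphi=-F'$ and $\tau=-t'=6-22x+18x^2>0$. Write $u=mx$ and $w=m-1-u$. Then $m\le2$, $u\le m/3\le2/3$ and $w>-1$. Define
$$q(u)=\frac{(1+u)\log(1+u)-u}{u^2}=\int_0^1\frac{1-v}{1+uv}\,dv.$$
The integral formula, with Jensen's inequality for the lower bound, gives
$$\frac9{22}\le\frac1{2(1+u/3)}\le q\le\frac12-\frac u6+\frac{u^2}{12}\le\frac12,\qquad 0\le-q'\le\frac16<q^2.$$
Since $\frac d{du}\log\big((1+u)^{m/u}\big)=-mq/(1+u)$, differentiation yields
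$$\varphi=m^2(1+u)^{m/u-2}(1+qw)>0$$
and
$$-(1+u)\frac{d\log\varphi}{du}=2+E,\qquad E=mq+(1+u)\frac{q-q'w}{1+qw}.$$
If $w\ge0$, then $q-q'w\le q(1+qw)$, so
$$E\le(3+u)q\le\frac32+\frac{u^2+u^3}{12}<\frac85.$$
If $w<0$, then $m<3/2$, and
$$E\le\frac m2+\frac{1+u}{2+w}\le\frac m2+\frac{3+m}{3+2m}\le\frac32.$$
The last step uses convexity in $m$ on $[0,3/2]$. With $\beta=18/5$, we conclude that
$$-\frac{\varphi'(x)}{\varphi(x)}\le\frac{\beta m}{1+mx}\le\frac\beta{1-2y+x}.\tag{5}$$

It remains to prove
$$\frac{F(x)-F(y)}{\varphi(y)}\le\frac{t(x)-t(y)}{\tau(y)}.\tag{6}$$

*Case $x\ge y$.* On $[y,1/3]$ we have
$$(22-36x)(1-x)-\beta\tau(x)=\tfrac15(2+106x-144x^2)>0.$$
So (5) gives $-\varphi'/\varphi\le\beta/(1-x)\le-\tau'/\tau$. Hence $\varphi(x)/\varphi(y)\ge\tau(x)/\tau(y)$, and integration gives (6).

*Case $x=y-d$ with $0<d<y$.* Integrating (5) twice shows that the left side of (6) is at most
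$$\int_0^d\Big(1-\frac v{1-y}\Big)^{-\beta}dv=d\sum_{i\ge0}\frac{\beta(\beta+1)\cdots(\beta+i-1)}{(i+1)!}\Big(\frac d{1-y}\Big)^i.$$
The coefficients begin $1,\ 9/5$, and each later ratio of consecutive coefficients is at most $(\beta+1)/3=23/15$. So this expression is at most
$$d+\frac{(9/5)\,d^2}{1-y-23d/15},$$
where the denominator is positive. The right side of (6) equals $d+d^2(11-18y+6d)/\tau(y)$. It therefore suffices to show that
$$(11-18y+6d)\Big(1-y-\frac{23d}{15}\Big)-\frac95\tau(y)\ge0\qquad(0\le d\le y).$$
The left side is concave in $d$. At $d=0$ it equals $(1+53y-72y^2)/5>0$. At $d=y$ it equals $\frac15-\frac{4y}{15}-2y^2\ge\frac1{120}$. ∎

**Proposition 10.** *Let $H=H(m,a)$, where $k=\lfloor m/a\rfloor\ge3$ and $(k-1)a\le1$. Every weighted graph $G$ with the same $\kappa_1$ and $\kappa_4$ as $H$ satisfies $\Psi(G)\le\Psi(H)$.*

*Proof.* We apply Proposition 7 with $X=\Psi$ and $s=4$.

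*Condition (T).* Let $\ell\in\{k,k+1\}$ with $\ell\ge4$. Then $\ell a\le\ell/(\ell-2)$, so Lemma 9 applies with $y=1/\ell$ and with $\ell a$ in place of $m$. By (3), $\Psi(T_j(\ell a))=1+F(1/j)$. Also $\kappa_4(T_j(\ell a))=(\ell a)^4t(1/j)/24$. This gives (T).

*Condition (P).* Let $G^*$, $p_1$, $Q$ and $b$ be as in (P). Moving weight from a smaller part to a larger one does not increase $\kappa_4$. Hence
$$\kappa_4(H(ka+b,p_1))\le\kappa_4(G^*)=\kappa_4(H(ka+b,a)),$$
and so $p_1\ge a$. Let $q_i$ be the parts of $Q$, of which there is at least one. Put
$$e=\sum_iq_i,\qquad\theta=\frac1e\sum_iq_i^2,\qquad\rho=\sum_i\frac{q_i}{1+q_i}.$$
Then $e<ka\le k/(k-1)\le3/2$, and Jensen's inequality gives $\rho\ge e/(1+\theta)$.

We have $\kappa_2(Q)=e(e-\theta)/2$ and $A_i=(i-1+\rho)\prod_l(1+q_l)$ for $i=2,3$. Thus (P) is the inequality
$$2(1+\rho)>(2+\rho)(e-\theta).$$
The difference of the two sides increases with $\rho$. Substituting $\rho=e/(1+\theta)$, it suffices to prove
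$$2+(4-e)\theta+2\theta^2>e^2.\tag{7}$$
This is clear if $e\le\sqrt2$. Otherwise $k=3$ and $a\le1/2$. Then $p_1\kappa_3(Q)\le\kappa_4(G^*)=a^3b$ gives $\kappa_3(Q)\le1/8$. Newton's identity gives $6\kappa_3(Q)\ge e^2(e-3\theta)$. So $e-3\theta<3/8$, whence $\theta>1/3$. The left side of (7) now exceeds $2+5/6>9/4>e^2$. ∎

## 5. Proofs of Theorems 1 and 2

**The inequality in Theorem 1.** We may assume $\lambda=\lambda(G)>0$. Let $\widetilde G$ be $G$ with every vertex given weight $1/\lambda$. Its total weight is $m=1/\gamma$, and $\Psi(\widetilde G)\ge1$ by Lemma 4.

Since $\kappa_4(\widetilde G)<m^4/24$, there is $a'\le m/3$ such that $H'=H(m,a')$ has $\kappa_4(H')=\kappa_4(\widetilde G)$. Suppose $\lambda(H')<1$. By (4), Proposition 10 applies, and together with (3) it gives $\Psi(\widetilde G)\le\Psi(H')<1$, a contradiction. Hence $\lambda(H')\ge1$, and
$$\frac{\kappa_4(G)}{n^4}=\frac{\kappa_4(H')}{m^4}=h_4\Big(\frac{\lambda(H')}m\Big)\ge h_4(\gamma).$$
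If $s\ge5$ and $\kappa_s(G)<h_s(\gamma)n^s$, then Corollary 8 gives $\kappa_4(G)<h_4(\gamma)n^4$, which we have just excluded. ∎

**Proof of Theorem 2.** Let $H=H(1,a)$, with $a$ as in (2). The inequality just proved shows that $\lambda(G_n)/n\to\gamma$.

*Step 1: all clique densities converge to those of $H$.* Pass to any subsequence on which all the limits
$$\delta_j=\lim\kappa_j(G_n)/n^j-\kappa_j(H)$$
exist. Corollary 8 and continuity give $\delta_j\le0$ for $2\le j\le s$. The inequality in Theorem 1 gives $\delta_j\ge0$ for all $j\ge4$. In particular $\delta_4=0$. Since $|\delta_j|\le1/j!$, the series
$$D(z)=\sum_{j\ge2}(j-1)\delta_jz^{j-4}$$
converges for $z>0$. Every term is nondecreasing in $z$, and $D$ is strictly increasing unless all $\delta_j$ vanish. Lemma 4 and (3) give $D(1/\gamma)\ge0$.

Write $H$ as $k'$ parts $a$ and one part in $(0,a]$. Then $k'\ge3$, and the response equation gives $(k'-1)a<\gamma$. Choose $z>1/\gamma$ with $(k'-1)az<1$.

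Give the vertices of $G_n$ weight $1/n$. Give its edges a common weight tending to $1$, chosen so that the resulting $\kappa_4$ is strictly below $\kappa_4(H)$. This $\kappa_4$ equals $\kappa_4(H(1,a_n))$ for some $a_n>a$ with $a_n\to a$, and $\lfloor1/a_n\rfloor=k'$ for large $n$. Multiply all vertex weights by $z$, apply Proposition 10, and let $n\to\infty$. Dominated convergence gives $D(z)\le0$. Hence all $\delta_j$ vanish.

*Step 2: $G_n$ has $o(n^3)$ induced copies of $K_2\cup K_1$.* By Step 1, (3) and Lemma 4, we have $\sum_vf_vc_v=o(n^2)$. Choose $\eta_n\to0$ so slowly that this sum is $o(\eta_nn^2)$, and put $Z=\{v:f_v<\eta_n/n\}$. Then $\sum_{v\notin Z}c_v=o(n^3)$, so it suffices to show $|Z|=o(n)$.

Delete all edges meeting $Z$ to obtain $G_n'$. Since $\sum_{v\in Z}f_v^2\le\eta_n^2\|f\|_2^2$, the Rayleigh quotient of $f$ gives $\lambda(G_n')\ge(1-2\eta_n^2)\lambda(G_n)$. Obtain $G_n''$ from $G_n'$ by placing a balanced complete bipartite graph on $Z$. Both new sequences satisfy the hypotheses of the theorem. By Step 1, both have $(\kappa_2(H)+o(1))n^2$ edges. Hence $|Z|=o(n)$.

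*Step 3: the structure.* By the induced removal lemma [1], changing $o(n^2)$ edges of $G_n$ gives a graph with no induced $K_2\cup K_1$, that is, a complete multipartite graph. Let $p_in$ be its part sizes. By Step 1,
$$\prod_i(1+p_iz)\longrightarrow(1+az)^k(1+bz)$$
locally uniformly on $\mathbb C$. By Hurwitz's theorem, $k$ of the $p_i$ tend to $a$ and, if $b>0$, one tends to $b$. As $ka+b=1$, the other parts contain $o(n)$ vertices in total. ∎

**Equality in Theorem 1.** Suppose that $G$ attains equality with $\gamma>1-1/(s-1)$. Its balanced blow-ups satisfy the hypotheses of Theorem 2. By Step 2, $G$ has no induced $K_2\cup K_1$, so it is complete multipartite. By Step 1,
$$\sum_j\kappa_j(G)z^j=(1+anz)^k(1+bnz),$$
which determines its part sizes. The converse is immediate. ∎

## 6. Triangles: proof of Theorem 3

For a graphon $W$, let $t(W)$ be its triangle density and $\lambda(W)$ its largest eigenvalue. An $n$-vertex graph $G$ gives a graphon with $t=6\kappa_3(G)/n^3$ and $\lambda=\lambda(G)/n$. Both parameters are continuous on the compact space of graphons [10].

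Let $W=W_\gamma$ minimize $t$ subject to $\lambda\ge\gamma$, where $\gamma>1/2$. By (1), $t=t(W)>0$. Hence $\lambda(W)=\gamma$, since otherwise we could scale $W$ down.

We show that, along any sequence $\gamma\downarrow1/2$, infinitely many of the $W_\gamma$ equal $J_\gamma$ up to relabeling. It follows that $J_\gamma$ is the unique minimizer for all $\gamma$ sufficiently close to $1/2$, which gives every assertion of the theorem. All $o(1)$ terms refer to this sequence.

**The limit.** We have $t\le t(J_\gamma)=o(1)$. A graphon with $t=0$ and $\lambda=1/2$ has eigenvalues satisfying
$$\lambda^3=-\sum_{i\ge2}\lambda_i^3\le\lambda\sum_{i\ge2}\lambda_i^2.$$
So its edge density is at least $\sum_i\lambda_i^2\ge2\lambda^2=1/2$. By stability in Mantel's theorem, it is the balanced complete bipartite graphon $W_0$, with parts $V_1,V_2$.

Since $W_0$ is a $0$–$1$ step function, after relabeling we have $W\to W_0$ in $L^1$ and $L^2$. A nonnegative unit Perron eigenfunction $f$ of $W$ therefore tends to $1$ in $L^2$. We take $f(v)=\langle W(v,\cdot),f\rangle/\gamma$ for every $v$, so $f\le2$. Put $C(u,v)=\int W(u,z)W(z,v)\,dz$.

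**First-order conditions.** We vary edges and vertices, in the spirit of Razborov [16]. For each variation we record the derivatives $(\dot t,\dot\lambda)$ of the triangle density and of the Rayleigh quotient of $f$.

- Moving $W$ towards another graphon $W'$ gives
$$(\dot t,\dot\lambda)=\Big(3\iint(W'-W)C,\ \iint(W'-W)f(u)f(v)\Big).$$
- For measurable $g:[0,1]\to[0,1]$, add an independent set of measure $\varepsilon$ with neighborhood function $g$. Scale the old measure by $1-\varepsilon$, and extend $f$ by the value $\langle g,f\rangle/\gamma$. This gives
$$(\dot t,\dot\lambda)=\big(3\langle g,Wg\rangle-3t,\ \langle g,f\rangle^2/\gamma-\gamma\big).$$

Finitely many variations can be made simultaneously, and their first-order effects add. By minimality, the convex cone they generate avoids the quadrant $\dot t<0<\dot\lambda$. So there are $p,c\ge0$ with $p+c=1$ and $p\dot t\ge c\dot\lambda$ on this cone. Thus, almost everywhere,
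$$W=1\ \text{ where } cf(u)f(v)>3pC(u,v),\qquad W=0\ \text{ where } cf(u)f(v)<3pC(u,v),\tag{8}$$
and for every $g$,
$$c\langle g,f\rangle^2/\gamma-3p\langle g,Wg\rangle\le c\gamma-3pt.\tag{9}$$
For $g=W(v,\cdot)$, the left side of (9) averages over $v$ to the right side. So equality holds for almost every $v$. In particular, $c\gamma f(v)^2\ge c\gamma-3pt$.

We have $c>0$, since otherwise (8) gives $t=0$. Every triangle has two vertices in the same $V_i$. Hence (8) and $f\le2$ give
$$3pt\le12c\iint_{V_1^2\cup V_2^2}W=o(c).$$
Therefore $f(v)\ge1-o(1)$, uniformly outside a null set.

**Limit neighborhoods.** Pass to a subsequence with $(p,c)\to(p_0,c_0)$. If $g$ has mean $g_i$ on $V_i$, then, uniformly in $g$,
$$\langle g,f\rangle=\tfrac12(g_1+g_2)+o(1),\qquad\langle g,Wg\rangle=\tfrac12g_1g_2+o(1).$$
Taking $g=1$ in (9) gives $c_0\le p_0$, so $p_0>0$. Outside a null set of vertices $v$, the pair $(g_1,g_2)$ of $g=W(v,\cdot)$ is uniformly within $o(1)$ of a solution in $[0,1]^2$ of
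$$c_0(g_1^2-g_1g_2+g_2^2)-3(p_0-c_0)g_1g_2=c_0,\qquad g_1+g_2\ge1.$$
Since $g_1^2-g_1g_2+g_2^2\le\max(g_1,g_2)^2\le1$, the only possible solutions are $(0,1)$, $(1,0)$ and $(1,1)$. The last requires $p_0=c_0$.

Let $B_1,B_2,B_0$ be the corresponding vertex classes. On them, $f$ tends uniformly to $1,1,2$, respectively. Inside $B_1$ and inside $B_2$, the quantity $cf(u)f(v)-3pC(u,v)$ tends to $c_0-3p_0/2<0$. By (8), these two classes are independent.

A bipartite graphon has $\lambda\le1/2$, so $B_0$ has positive measure and $p_0=c_0=1/2$. The same quantity now tends to $1/2$ on $B_1\times B_2$, to $1/4$ on $B_0\times(B_1\cup B_2)$, and to $1/2$ on $B_0\times B_0$. By (8), $W=1$ almost everywhere on these sets.

**The part sizes.** Let $\alpha_i\to1/2$ be the measure of $B_i$ for $i=1,2$, and put $\omega(z)=z^2/(\gamma+z)$. The eigenvalue equation and a direct count give
$$\omega(\alpha_1)+\omega(\alpha_2)=1-\gamma,\qquad t=1-\sum_{i=1}^2(3\alpha_i^2-2\alpha_i^3).$$
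The derivative of $3z^2-2z^3$ with respect to $\omega(z)$ is
$$\frac{6(1-z)(\gamma+z)^2}{2\gamma+z}.$$
Its logarithmic derivative in $z$ equals $-2/3$ at $z=\gamma=1/2$. So $3z^2-2z^3$ is a strictly concave function of $\omega(z)$ near that point. Minimality now forces $\alpha_1=\alpha_2=\alpha$, and $W=J_\gamma$. ∎
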